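\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\A{\mathcal{A}}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Uniform Bound for Critical Sets of
Elliptic Equations in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Lin and Shen proved that, in two dimensions, the number of critical points
of a solution of an elliptic equation with rapidly oscillating periodic
coefficients is bounded in terms of its doubling index, uniformly in the
period. We give a short proof, in which the bound comes from one integration
by parts and one computation of a winding number. There is no passage to the
homogenized limit, no induction on scales, and no quasiconformal
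factorization. The bound depends only on the ellipticity constant and the
doubling index.

\medskip

\noindent {\it MR (2010) Subject Classification}: 35J15, 35B27.
\end{abstract}

\section{Introduction}

This paper is concerned with the number of critical points of solutions of
$\mathcal{L}_\e(u_\e)=0$ in the plane, where
\begin{equation}\label{op}
\mathcal{L}_\e=-\text{\rm div}(A(x/\e)\nabla), \qquad 0<\e\le 1.
\end{equation}
The real $2\times 2$ matrix $A$ need not be symmetric.
Our hypotheses on it are those of \cite{LS-2d}:
\begin{itemize}

\item (ellipticity) for some $\lambda\in(0,1]$ and all $y,\xi,\zeta\in\R^2$,
\begin{equation}\label{ellipticity}
\langle A(y)\xi,\xi\rangle\ge\lambda|\xi|^2
\quad\text{and}\quad
|\langle A(y)\xi,\zeta\rangle|\le\lambda^{-1}|\xi||\zeta|;
\end{equation}

\item (periodicity) for some lattice $\Gamma$ and all $y\in\R^2$, $z\in\Gamma$,
\begin{equation}\label{periodicity}
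A(y+z)=A(y);
\end{equation}

\item (smoothness) for some $M>0$ and all $x,y\in\R^2$,
\begin{equation}\label{smoothness}
|A(x)-A(y)|\le M|x-y|.
\end{equation}

\end{itemize}
Let $S$ be the symmetric part of the homogenized matrix $\widehat{A}$, and write
$$
E_r=\big\{x:\ \langle S^{-1}x,x\rangle<r^2\big\},\qquad
B_r=B(0,r),\qquad
\mathcal{C}(u)=\big\{x:\ \nabla u(x)=0\big\}.
$$
We consider non-constant solutions in $E_2$ such that, for some $N\ge 1$,
\begin{equation}\label{doubling}
u_\e(0)=0 \quad\text{and}\quad
\fint_{E_2}u_\e^2\le 4^N\fint_{E_1}u_\e^2.
\end{equation}

For such solutions, Lin and Shen \cite[Theorem 1.1]{LS-2d} showed that
\begin{equation}\label{LS}
\#\big(E_{1/2}\cap\mathcal{C}(u_\e)\big)\le C(\lambda,\Gamma,M,N).
\end{equation}
The point of \eqref{LS} is its uniformity in $\e$, which does not follow from
estimates whose constants involve the Lipschitz norm of the coefficients,
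such as those in \cite{NV,Zhu}. The proof in \cite{LS-2d} lowers the doubling
index by a covering argument and a double induction. It draws on the doubling
and compactness theorems of \cite{LS-nodal,LS-3d}, on the nondegeneracy of the
correctors, which goes back to \cite{AN}, and on \cite{NV} below the scale
$\e$. The paper \cite{LS-3d} treats all dimensions by a longer argument.

The shortest earlier route to \eqref{LS} that we know of is through
quasiconformal mappings. One solves a Beltrami equation to factor the solution
as a harmonic function composed with a quasiconformal homeomorphism
\cite{AM-1994,AIM}. One then transfers the doubling condition by the distortion
theorem for such homeomorphisms, applies the bound for harmonic functions
\cite{Han}, and matches the critical points of the two functions.
Cai, Zhu and Zhuge \cite{CZZ} use this method for the Neumann problem with
symmetric H\"older coefficients. Their theorem is not stated uniformly in the
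coefficients, but the method can be adapted to give \eqref{LS}, with a bound
linear in $N$.

Our proof dispenses with the factorization, the distortion theorem and the
bound for harmonic functions, at the price of a bound exponential in $N$.
Let $v$ be the stream function of a normalized solution $u$, and let $f=(u,v)$.
An integration by parts shows that, for every $a\in\R^2$, we have
$|f-a|>\delta=e^{-CN}$ on some circle surrounding $B_1$.
Inside this circle the level set $\{|f-a|=\delta\}$ consists of closed curves,
and each of them encloses more minima than saddles of $|f-a|^2$.
The minima are the solutions of $f=a$, and the saddles are the critical points
of $u$. Integration in $a$ then gives
$$
\pi\delta^2\,\#\big(B_1\cap\mathcal{C}(u)\big)\le\int_{B_{3/2}}\det\nabla f\le C .
$$

Both steps have classical sources. The first adapts the energy estimate for
$\log\log(1/|f|)$ that is used to prove discreteness of mappings of finite
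distortion \cite{MV,OZ}, and combines it with the Courant--Lebesgue choice of a
circle. The second is a real-variable form of Macdonald's theorem
\cite{Macdonald} on the zeros of a holomorphic function and its derivative
inside a level curve of its modulus. Index counts for elliptic equations are
developed in \cite{Alessandrini,AM-1992}. What we add is the combination of the
two steps by averaging in $a$. The only result on critical points that we quote
is the Hartman--Wintner theorem, which says that they are isolated and have
negative index. It is local and qualitative, and the quasiconformal route needs
a fact of the same kind.

We prove \eqref{LS} in the following stronger form.

\begin{thm}\label{main-thm}
Suppose that $A$ satisfies \eqref{ellipticity}, \eqref{periodicity} and
\eqref{smoothness}. Let $u_\e\in H^1(E_2)$ be a non-constant weak solution of
$\mathcal{L}_\e(u_\e)=0$ in $E_2\subset\R^2$ that satisfies \eqref{doubling}
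with $N\ge 1$. Then
\begin{equation}\label{main}
\#\big(E_1\cap\mathcal{C}(u_\e)\big)\le e^{CN},
\end{equation}
where $C$ depends only on $\lambda$.
\end{thm}

In what follows, $C$, $C_0$ and $K$ are positive constants that depend on
$\lambda$ alone.

\section{Stream functions}

We begin by turning the ellipses into disks. Recall that
$$
\langle S\xi,\xi\rangle=\fint_Y\langle A\nabla w,\nabla w\rangle
=\fint_Y\langle A\nabla w,\xi\rangle,
$$
where $Y$ is a period cell, $\mathcal{L}_1(w)=0$, and $w-\langle\xi,y\rangle$
is periodic. Since $\fint_Y\nabla w=\xi$, these identities and
\eqref{ellipticity} give $\lambda I\le S\le\lambda^{-3}I$.
Put $P=S^{1/2}$, so that $E_r=PB_r$, and let $u(x)=u_\e(Px)$. Then
\begin{equation}\label{eq}
\text{\rm div}(\A\nabla u)=0\quad\text{in }B_2,
\qquad\text{where } \A(x)=P^{-1}A(Px/\e)P^{-1}.
\end{equation}
The matrix $\A$ is Lipschitz and satisfies \eqref{ellipticity} with $\lambda^4$
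in place of $\lambda$. We use nothing else about it.
In particular, $u\in C^1(B_2)$ by interior regularity \cite[Chapter 8]{GT}.

Multiply $u$ by a constant so that $\fint_{B_2}u^2=1$.
By \eqref{doubling}, $u(0)=0$ and $\sup_{B_1}|u|\ge 2^{-N}$.
The maximum principle therefore gives
\begin{equation}\label{osc}
\max_{\partial B_r}u-\min_{\partial B_r}u\ge 2^{-N}\qquad\text{for }1<r<2.
\end{equation}

The field $\A\nabla u$ is continuous and divergence free in a disk. Hence there
is a stream function $v\in C^1(B_2)$ with
$(\partial_2v,-\partial_1v)=\A\nabla u$.
Let $f=(u,v)$, and let $\nabla f$ be the matrix with rows $\nabla u$ and
$\nabla v$. Then $\det\nabla f=\langle\A\nabla u,\nabla u\rangle$.
Thus $\nabla f$ is invertible exactly off $\mathcal{C}(u)$, and ellipticity and
Caccioppoli's inequality yield
\begin{equation}\label{jac}
|\nabla f|^2\le K\det\nabla f
\qquad\text{and}\qquad
\int_{B_{3/2}}\det\nabla f\le C,
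\end{equation}
where $|\nabla f|^2=|\nabla u|^2+|\nabla v|^2$.

The index of an isolated zero of a continuous vector field is the winding
number of the field along a small, positively oriented circle about that zero.

\begin{thm}[Hartman--Wintner]\label{HW}
Let $\A$ be elliptic and Lipschitz in $B_2$, and let $u$ be a non-constant weak
solution of $\text{\rm div}(\A\nabla u)=0$ in $B_2$.
Then every zero of $\nabla u$ is isolated and has index at most $-1$.
\end{thm}

\begin{proof}
The antisymmetric part of $\A$ contributes a first-order term with bounded
coefficients. After division by a positive Lipschitz function, the equation
thus reads $\text{\rm div}(\A_0\nabla u)+\langle b,\nabla u\rangle=0$, where
$\A_0$ is symmetric, elliptic and Lipschitz, $\det\A_0=1$, and $b$ is bounded.
For such equations the result is classical. In local isothermal coordinates,
the complex gradient of $u$ is a nonvanishing continuous function times a
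holomorphic function, and a zero of order $m$ has index $-m$.
See \cite{HW}, and \cite{AM-1992} or \cite[Section 2.3]{Magnanini} for
coefficients of this regularity.
\end{proof}

It follows that $Z=\mathcal{C}(u)\cap\overline{B_{3/2}}$ is a finite set.

\section{Level curves and critical sets}

The first lemma is a lower bound for $|f-a|$ on a circle that depends on $a$.

\begin{lemma}\label{circle-lemma}
There is a constant $C_0$ such that the following holds with
$\delta=e^{-C_0N}$. For every $a\in\R^2$ there exists $r\in(1,5/4)$ with
$|f-a|>\delta$ on $\partial B_r$.
\end{lemma}

\begin{proof}
For now let $\delta>0$ be arbitrary. The constants below are independent of $a$
and $\delta$. For $y\in\R^2$, define
$$
h(y)=1+\log\Big(1+\frac{1}{|y-a|^2+\delta^2}\Big)
\qquad\text{and}\qquad \Phi=-\log h .
$$
Since $0<\Delta\log(|y-a|^2+t)\le 4/t$ for $t>0$, we have $\Delta h\le 4$.
As $h\ge 1$,
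\begin{equation}\label{Phi}
|\nabla\Phi|^2=\Delta\Phi+\frac{\Delta h}{h}\le\Delta\Phi+4 .
\end{equation}

Fix $\eta\in C_0^\infty(B_{3/2})$ with $0\le\eta\le 1$ and $\eta=1$ on
$B_{5/4}$. By Stokes' theorem,
\begin{equation}\label{stokes}
\int\eta^2\,(\Delta\Phi)(f)\det\nabla f\,dx
=-\int d(\eta^2)\wedge
\big((\partial_1\Phi)(f)\,dv-(\partial_2\Phi)(f)\,du\big).
\end{equation}
This identity holds for smooth maps, and so for $f\in C^1$ by mollification.
Let $G=|(\nabla\Phi)(f)|\,|\nabla f|$.
Combining \eqref{jac}, \eqref{Phi} and \eqref{stokes}, we find
$$
\int\eta^2G^2
\le K\int\eta^2\big((\Delta\Phi)(f)+4\big)\det\nabla f
\le 2K\int\eta\,|\nabla\eta|\,G+C .
$$
By Cauchy's inequality, $\int_{B_{5/4}}G^2\le C$.
Hence $\int_{\partial B_r}G\le C$ for some $r\in(1,5/4)$.
Because $|\nabla(\log h(f))|\le G$, it follows that
\begin{equation}\label{harnack}
\max_{\partial B_r}h(f)\le C\min_{\partial B_r}h(f).
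\end{equation}

By \eqref{osc}, there is a point of $\partial B_r$ where $|f-a|\ge 2^{-N-1}$.
At this point $h(f)\le 1+\log(1+4^{N+1})\le 4N$.
So \eqref{harnack} gives $h(f)\le 2C_0N$ on all of $\partial B_r$, with $C_0$
independent of $a$ and $\delta$. Now take $\delta=e^{-C_0N}$.
Wherever $|f-a|\le\delta$, we have $h(f)>1-\log(2\delta^2)>2C_0N$.
Therefore no such point lies on $\partial B_r$.
\end{proof}

The second lemma counts the critical points at which $f$ is close to $a$.

\begin{lemma}\label{count-lemma}
Let $a\in\R^2$, $\delta>0$ and $0<r<3/2$.
Suppose that $|f-a|>\delta$ on $\partial B_r$, and that
$|f(z)-a|\notin\{0,\delta\}$ for every $z\in Z$. Then
\begin{equation}\label{count}
\#\big\{z\in Z\cap B_r:\ |f(z)-a|<\delta\big\}
\le\#\big\{x\in B_r:\ f(x)=a\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the continuous vector field
$$
X=\tfrac12\nabla|f-a|^2=(\nabla f)^T(f-a).
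$$
Its zeros in $\overline{B_r}$ are the solutions of $f=a$ and the points of $Z$.
By hypothesis, no zero is of both kinds.

If $f(x_0)=a$, then $T=\nabla f(x_0)$ is invertible and
$X(x)=T^TT(x-x_0)+o(|x-x_0|)$. So $x_0$ is an isolated zero of index $1$.

If $z\in Z$, take a small closed disk about $z$ that contains no other zero of
$X$. On this disk $f-a$ does not vanish, so it is homotopic in
$\R^2\setminus\{0\}$ to the constant $e_1=(1,0)$.
On the boundary of the disk $\nabla f$ is invertible, so there $X$ is homotopic
to $(\nabla f)^Te_1=\nabla u$ through nonvanishing fields.
By Theorem \ref{HW}, the index of $X$ at $z$ is at most $-1$.
In particular, all zeros of $X$ in $\overline{B_r}$ are isolated, and they are
finite in number.

The set $\Sigma=\{x\in\overline{B_r}:\ |f-a|=\delta\}$ is a compact subset of
$B_r$ on which $X\neq 0$. It is therefore a finite, possibly empty, union of
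disjoint $C^1$ Jordan curves. Let $D_1,\dots,D_k$ be the domains bounded by the
outermost of these curves; their closures are disjoint.
The set $\overline{B_r}\setminus\bigcup_i\overline{D_i}$ is connected, contains
$\partial B_r$ and misses $\Sigma$, so $|f-a|>\delta$ on it.
Thus every point of $B_r$ where $|f-a|<\delta$ belongs to some $D_i$.

Along $\partial D_i$ the field $X$ is nonzero and normal to the curve. Its
winding number is therefore $1$, by the theorem of turning tangents.
This winding number is the sum of the indices of $X$ in $D_i$, whence
$$
1\le\#\big\{x\in D_i:\ f(x)=a\big\}-\#(Z\cap D_i).
$$
Summing over $i$ gives \eqref{count}.
\end{proof}

\section{Proof of Theorem \ref{main-thm}}

\begin{proof}[\bf Proof of Theorem \ref{main-thm}]
Let $\delta=e^{-C_0N}$ be as in Lemma \ref{circle-lemma}.
The condition that $|f(z)-a|\notin\{0,\delta\}$ for all $z\in Z$ excludes only
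finitely many points and circles in the $a$-plane.
So Lemmas \ref{circle-lemma} and \ref{count-lemma} show that, for almost every
$a\in\R^2$,
$$
\#\big\{z\in Z\cap B_1:\ |f(z)-a|<\delta\big\}
\le\#\big\{x\in B_{3/2}:\ f(x)=a\big\}.
$$
Integrate over $a\in\R^2$. Each $z\in Z\cap B_1$ contributes $\pi\delta^2$ on
the left. On the right we use the area formula for $C^1$ maps, and then
\eqref{jac}, to obtain
$$
\pi\delta^2\,\#(Z\cap B_1)\le\int_{B_{3/2}}\det\nabla f\le C .
$$
Since $P$ maps $Z\cap B_1$ onto $E_1\cap\mathcal{C}(u_\e)$, this set has at
most $Ce^{2C_0N}$ points. As $N\ge 1$, this proves \eqref{main}.
\end{proof}

\begin{remark}
Periodicity served only to define the ellipses $E_r$, and the Lipschitz
condition was used only qualitatively, for $u\in C^1$ and Theorem \ref{HW}.
The same proof thus gives $\#(B_1\cap\mathcal{C}(u))\le e^{CN}$ for any elliptic
Lipschitz matrix $\A$ and any non-constant solution of
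$\text{\rm div}(\A\nabla u)=0$ in $B_2$ with $u(0)=0$ and
$\fint_{B_2}u^2\le 4^N\fint_{B_1}u^2$, $N\ge 1$.
The constant $C$ depends only on the ellipticity of $\A$.
\end{remark}

\end{document}
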